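\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Probabilistic sophistication in markets:\\ two portfolio choices suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An investor who holds more of the dearer of two Arrow securities reveals that she finds the corresponding event more likely. Epstein (2000) observed that two such choices can contradict each other, and that an investor who acts on probabilities would never make both. In this paper, we prove the converse for convex, monotone and continuous preferences on an atomless state space. If no finite market exhibits Epstein's contradiction, then the investor is probabilistically sophisticated, and her demand identifies her belief. We assume neither smoothness nor a functional form. The result is stable: the size of the worst contradiction measures the departure from probabilistic sophistication, with exponents that cannot be improved. We also show that one further condition on pairs of choices characterizes risk-averse subjective expected utility. Finally, a conditional version of our theorem identifies beliefs under state-dependent stakes without assuming expected utility.
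\end{abstract}

\section{Introduction}

\subsection{Problem statement}

Much of economics assumes that people treat uncertainty as risk. The agent has a probability over the states, and she cares about a portfolio only through the distribution of its payoff. Machina and Schmeidler (1992) called this hypothesis \textit{probabilistic sophistication}. It allows for departures from expected utility, but it excludes the behavior described by Ellsberg (1961). Its axiomatic foundations use comparisons between arbitrary acts. In a market, however, we only see what is bought at given prices.

Epstein (2000) found a way to reject the hypothesis with such data. Suppose that a security paying on event $A$ costs more than one paying on event $B$, and yet the investor holds more of the first. If she has probabilities, $A$ must be the more likely event. Otherwise she could exchange the two holdings, save money and obtain a payoff distribution that is at least as good. Now suppose that, at other prices, the security on $B$ is dearer and she holds more of it. Then no probability explains both choices. This market counterpart of Ellsberg's paradox gives a necessary condition, and it leaves the following question:
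\begin{quote}
\textit{If an investor's demand never displays this paradox, must she be acting on probabilities?}
\end{quote}

There are good reasons for doubt. The condition involves two choices and two events, whereas even the additivity of a likelihood order cannot in general be checked on pairs. It also compares payoffs only within a chosen portfolio, whereas the hypothesis requires indifference between portfolios that are never chosen at the same prices. Indeed, an investor who is averse to the ambiguity of an Ellsberg urn may pass the test at all prices in the market for bets on its two colors (Example \ref{EX:urn}). In his survey, Echenique (2020) presents Epstein's condition and lists a necessary and sufficient condition as an open problem.

\subsection{Our contribution}

We show that the answer is yes for convex preferences, provided that events can be subdivided, as they can in the theories of Savage and of Machina and Schmeidler. We consider an atomless state space and all markets in which finitely many Arrow securities are traded. Our main result (Theorem \ref{T:main}) says that \textit{a convex, monotone and continuous preference is probabilistically sophisticated if and only if none of these markets exhibits Epstein's paradox}. Thus every failure of the hypothesis in this class, whatever its source, can be exposed by two portfolio choices. In the urn example, it is enough to let the securities depend on a coin toss as well as on the color.

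The equivalence survives approximation (Theorem \ref{T:robust}). We attach a size to each paradox, based on the two relative prices. If no size exceeds $\kappa$, there is a belief under which the investor accepts any rearrangement of her portfolio that preserves its distribution, once the losses are divided by $\kappa$. Conversely, such a belief bounds all sizes by $\kappa^2$. Both exponents are optimal.

We give two applications. First, Echenique and Saito (2015) characterize risk-averse subjective expected utility by an axiom on sequences of arbitrary length. We show that in our setting the sequences of length two suffice (Theorem \ref{T:SEU}). Second, we let the investor have arbitrary stakes in some finite set of contingencies. Epstein's condition within each contingency then characterizes the existence of conditional beliefs, and a variable with a known distribution pins down the remaining probabilities (Corollary \ref{C:proxy}).

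Let us be clear about scope. We characterize the investor's \textit{demand}, as in classical integrability theory. Echenique states the problem for a given finite dataset on a fixed finite state space, without convexity. We do not provide a test for that version. Our examples show that the answer to the question above becomes no if we drop either convexity or the subdivision of events.

\subsection{Literature review}

Three literatures are relevant. The first takes preferences as given and axiomatizes probabilistic sophistication (Machina and Schmeidler, 1992; Sarin and Wakker, 2000; Chew and Sagi, 2006). Caradonna and Chambers (2024) and Egozcue (2026) treat partial lists of pairwise comparisons. These papers do not characterize choice from budget sets. The last of them also describes a companion study of finite budget data on a finite state space.

The second literature works with budget data. Besides Epstein (2000), the closest paper is Echenique and Saito (2015), whose axiom contains the two price-ratio inequalities that we use. When the probabilities are given, consistency with stochastic dominance can be tested as in Nishimura, Ok and Quah (2017); see Dembo, Kariv, Polisson and Quah (2026) for an application to ambiguity. Echenique, Imai and Saito (2023) measure deviations from expected utility by bounded perturbations of price ratios, and our index is in the same spirit.

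The third literature studies functionals that are known to depend only on distributions. Peleg and Yaari (1975) and Dybvig (1988) show that a risk-averse investor's payoff is ordered inversely to the price per unit of probability. This property is called \textit{cost efficiency}. Bernard, Chen and Vanduffel (2015) rationalize a single cost-efficient payoff by a suitably chosen utility. We prove a converse of a different kind: if all the choices of a convex preference are cost efficient, that very preference depends only on distributions. Dana (2005) and Cerreia-Vioglio et al.\ (2012) relate the latter property to risk aversion. Liebrich and Wang (2025) extract from a functional a candidate probability, under which invariance remains to be checked.

We borrow several ideas. Passing from cycle inequalities to a potential goes back to Afriat (1967) and Rochet (1987). Finely interleaved events appear in Machina (2004). Transfers in which gains and losses are scaled differently are used by M\"uller, Scarsini, Tsetlin and Winkler (2017). The last step of Corollary \ref{C:proxy} is the identification argument of Tsakas (2022).

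\subsection{Structure of the paper}

Section \ref{S:problem} sets up the problem. Section \ref{S:solution} states the characterization and its quantitative version. Section \ref{S:applications} contains the applications, and Section \ref{S:practice} discusses the use and the limits of the test. The proofs are in the Appendix.

\section{The testing problem}\label{S:problem}

\subsection{Preferences and markets}

Let $(\Omega,\Sigma,\nu)$ be an atomless probability space. The only role of $\nu$ is to specify the null events. A \textit{belief} is a countably additive probability with the same null events as $\nu$. An \textit{act} is a measurable function $x:\Omega\to(0,\infty)$ with finitely many values. Acts that agree almost everywhere are identified, and we write $x(A)$ for the value of $x$ on a non-null event $A$ where it is constant.

The investor has a complete and transitive preference $\succeq$ over acts. Unless we say otherwise, it satisfies the following:
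\begin{itemize}
\item[$(A_1)$] \textsc{Monotonicity:} If $x\geq y$ and $x\neq y$, then $x\succ y$.
\item[$(A_2)$] \textsc{Convexity:} The set $\{y:y\succeq x\}$ is convex for every $x$.
\item[$(A_3)$] \textsc{Continuity:} If $x_n\succeq y_n$ for all $n$, if $x_n\to x$ and $y_n\to y$ in measure, and if all these acts take values in one compact subinterval of $(0,\infty)$, then $x\succeq y$.
\end{itemize}
Kinks are allowed. The maxmin, variational and smooth models of ambiguity aversion all satisfy $(A_2)$ when utility is concave.

\begin{definition}\textsc{(Probabilistic sophistication).}
The preference is probabilistically sophisticated under the belief $\mu$ if $y\succeq x$ whenever the $\mu$-distribution of $y$ first-order stochastically dominates that of $x$, with strict preference when the two distributions differ.
\end{definition}

A \textit{market} is a finite partition $\Pi$ of $\Omega$ into non-null events, called cells. Each cell $C$ has an Arrow security with price $p(C)>0$, so a $\Pi$-measurable act costs $p\cdot x=\sum_{C\in\Pi}p(C)x(C)$. The pair $(p,x)$ is an \textit{observation} in $\Pi$ if $x\succeq y$ for every $\Pi$-measurable act $y$ with $p\cdot y\leq p\cdot x$. The investor's \textit{demand} is the collection of all observations in all markets.

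\subsection{Epstein's condition}

\begin{definition}\textsc{(Switch).}
A switch consists of two observations $(p,x)$ and $(q,y)$ in the same market, and two cells $A$ and $B$, such that $x(A)>x(B)$ and $y(A)<y(B)$. Its size is
\[
\frac{p(A)/p(B)}{q(A)/q(B)}.
\]
It is an \textit{Ellsberg switch} if $p(A)\geq p(B)$ and $q(A)\leq q(B)$, with at least one strict inequality.
\end{definition}

A switch of size below one is unremarkable, as the investor moves toward the security that has become relatively cheaper. Epstein's condition is the following.\footnote{Epstein's argument also covers portfolios with zero payoffs. Leaving them out only weakens the condition that we prove to be sufficient.}
\begin{itemize}
\item[$(E)$] No market contains an Ellsberg switch.
\end{itemize}

\subsection{Why one market is not enough}

\begin{example}\label{EX:urn}\textsc{(The urn and the coin).}
A ball is drawn from an urn with red and black balls, and an independent spinner returns a uniform number in $[0,1]$. The investor evaluates an act by the smaller of its two expectations when red has probability $1/3$ or $2/3$. In the market for red and black, she holds more of a color only if that color is strictly cheaper. So this market contains no Ellsberg switch.

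Now use the spinner to toss a fair coin, and consider the four cells red-heads, red-tails, black-heads and black-tails. At prices $(2,2,1,1)$ the act $(2,1,2,1)$ is optimal. At prices $(1,1,2,2)$ the act $(1,2,1,2)$ is optimal. With $A$ being red-heads and $B$ being black-tails, this is an Ellsberg switch of size $4$.
\end{example}

In that example, the preference restricted to the two colors is itself probabilistically sophisticated. The next example shows that $(E)$ on a fixed market does not guarantee even this much.

\begin{example}\label{EX:atoms}\textsc{(Two indivisible states).}
Let there be just two states, and let
\[
U(x_1,x_2)=\frac{x_1+x_2}{2}-\phi(x_1-x_2),\qquad \phi(d)=\max\Bigl\{\frac d8,\ 0,\ -\frac{d+1}{4}\Bigr\}.
\]
This utility is concave and strictly increasing. An act with $x_1>x_2$ is chosen only if $p_1/p_2=3/5$, so there is no Ellsberg switch at any prices. Yet $U(1,2)>U(2,1)$, which requires state 2 to be more likely, while $U(4,1)>U(1,4)$, which requires the opposite.
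\end{example}

\section{Characterization by switches}\label{S:solution}

\subsection{Main characterization result}

Say that demand is \textit{cost efficient} under $\mu$ if, for every observation $(p,x)$ and any two cells,
\[
x(A)>x(B)\quad\Longrightarrow\quad \frac{p(A)}{\mu(A)}\leq\frac{p(B)}{\mu(B)}.
\]

\begin{theorem}[Main characterization result]\label{T:main}
The following are equivalent:
\begin{itemize}
\item[(a)] Demand satisfies $(E)$.
\item[(b)] Demand is cost efficient under some belief.
\item[(c)] The preference is probabilistically sophisticated under some belief.
\end{itemize}
The belief is unique, and it is the same in (b) and (c).
\end{theorem}

Since (b) refers only to demand, two such investors with the same demand have the same belief. The implications from (c) to (a) and (b) are known from the work cited above. The converses are new, and they rest on two constructions.

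The first produces the belief. Each observation bounds the odds between two events, and $(E)$ makes these bounds consistent in pairs. For a belief to exist, they must be consistent around every cycle of events. Suppose that some cycle is violated. We cut its events into thin slices, and take an almost constant act that rises slice by slice, going around the cycle many times. By convexity this act is chosen at some prices. To avoid an Ellsberg switch, these prices must fall by a fixed factor in each round. Half of an event then becomes almost free, and the investor would not stay with an almost constant act.

The second construction leads from cost efficiency to indifference. Take acts $x$ and $y$ with the same distribution. We use an auxiliary variable, independent of both, to divide the states into many batches. We then move the payoff from $x$ to $y$ in small steps, starting the batches one after another. At each step, about as much probability crosses any payoff level upward as downward, and cost efficiency gives the two flows almost the same price. A small bonus on a vanishing event covers the difference. So each act in the chain is revealed preferred to its predecessor.

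\subsection{Measuring the departure from probabilities}

We now allow for violations of bounded size. With Section \ref{S:stakes} in mind, we also fix a finite partition $S$ of $\Omega$ into non-null events. A switch is \textit{within $S$} if $A$ and $B$ lie in the same element of $S$. The case $S=\{\Omega\}$ is the one considered so far.

\begin{definition}\textsc{(Approximate efficiency and sophistication).}
Let $\kappa\geq1$ and let $\mu$ be a belief. Demand is \textit{$\kappa$-efficient} under $\mu$ if, for every observation $(p,x)$ and any cells $A,B$ in the same element of $S$,
\[
x(A)>x(B)\quad\Longrightarrow\quad \frac{p(A)}{\mu(A)}\leq\kappa\,\frac{p(B)}{\mu(B)}.
\]
The preference is \textit{$\kappa$-sophisticated} under $\mu$ if
\begin{equation}\label{EQ:soph}
x+(y-x)^+-\frac1\kappa\,(x-y)^+\ \succeq\ x
\end{equation}
whenever $x$ and $y$ have the same distribution under $\mu(\cdot|s)$ for every $s\in S$.
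\end{definition}

In (\ref{EQ:soph}) the investor receives all the gains of moving from $x$ to $y$, and she bears a fraction $1/\kappa$ of the losses. For $\kappa=1$, the left-hand side is simply $y$.

\begin{theorem}\label{T:robust}
Let $\kappa\geq 1$.
\begin{itemize}
\item[(i)] Under any belief, demand is $\kappa$-efficient if and only if the preference is $\kappa$-sophisticated.
\item[(ii)] If every switch within $S$ has size at most $\kappa$, then these properties hold under some belief.
\item[(iii)] If they hold under some belief, then every switch within $S$ has size at most $\kappa^2$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{P:sharp}
Let $S=\{\Omega\}$ and $\kappa>1$. Part (ii) fails if the constant $\kappa$ in its conclusion is replaced by any smaller constant, and part (iii) fails if $\kappa^2$ is replaced by any smaller constant.
\end{proposition}

For instance, the investor in Example \ref{EX:urn} is $2$-sophisticated under the belief that makes the colors equally likely. Her switch of size $4$ shows that no belief does better.

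\section{Applications}\label{S:applications}

\subsection{Expected utility from pairs of choices}

The axiom of Echenique and Saito (2015) has two nontrivial instances of length two. One says that every switch has size at most one, which in our setting is equivalent to $(E)$ (Lemma \ref{L:size}). The other compares holdings across observations:
\begin{itemize}
\item[$(D)$] If $(p,x)$ and $(q,y)$ are observations in the same market, with $x(A)>y(A)$ and $x(B)<y(B)$, then $p(A)/p(B)\leq q(A)/q(B)$.
\end{itemize}

\begin{theorem}\label{T:SEU}
Demand satisfies $(E)$ and $(D)$ if and only if $\succeq$ is represented by $x\mapsto\int u(x)\,d\mu$ for some belief $\mu$ and some concave and strictly increasing $u:(0,\infty)\to\mathbb R$.
\end{theorem}

The two conditions thus separate the two parts of the Bayesian model. Condition $(E)$ delivers probabilities. Given $(E)$, condition $(D)$ says that utility is linear in them.

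\subsection{Identifying beliefs under state-dependent stakes}\label{S:stakes}

An investor may value money differently across the elements of $S$, for example because they describe her health. Then she may well violate $(E)$. Call her preference probabilistically sophisticated \textit{conditional on $S$} under $\mu$ if $y\succeq x$ whenever $y$ first-order stochastically dominates $x$ under every $\mu(\cdot|s)$, with strict preference when some conditional distributions differ. This property does not depend on the numbers $\mu(s)$, so it cannot identify them.

Tsakas (2022, Lemma 1) recovers these numbers from conditional beliefs about a proxy with a known distribution. He works with state-dependent expected utility, and he assumes that the conditional beliefs can be elicited. Our results give the exact condition on demand under which conditional beliefs exist, with no expected utility assumption.

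\begin{corollary}\label{C:proxy}
There is no Ellsberg switch within $S$ if and only if the preference is probabilistically sophisticated conditional on $S$ under some belief $\mu$. In that case, demand determines $\mu(\cdot|s)$ for every $s\in S$.

Suppose moreover that $T$ is a finite partition for which the vectors $(\mu(t|s))_{t\in T}$, $s\in S$, are linearly independent. Then at most one such belief has a given marginal $\pi$ on $T$. Its values on $S$ are the unique solution of
\begin{equation}\label{EQ:total}
\pi(t)=\sum_{s\in S}\mu(t|s)\,\mu(s)\qquad\text{for all }t\in T.
\end{equation}
\end{corollary}

That the investor accepts the marginal $\pi$ remains an assumption. It is natural when the analyst controls the variable $T$ and announces its distribution.

\section{The test in practice}\label{S:practice}

\subsection{Finding rich enough markets}

The uncertainty of interest is often a finite set. An experimenter can make the state space atomless by adding a spinner, as in Example \ref{EX:urn}. The theorem does not assume that the investor regards the spinner as uniform or as independent of anything else. Each market still has finitely many securities, although we give no bound on how many are needed to expose a given investor.

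A finite sample can refute $(E)$, but it cannot establish it. A refutation also carries quantitative information. By Theorem \ref{T:robust}(iii), an observed switch of size $K$ rules out $\kappa$-sophistication for every $\kappa<\sqrt K$, under all beliefs at once.

\subsection{The role of convexity}

Convexity ensures that every act is chosen at some prices. Without it, demand may hide the relevant part of the preference.

\begin{example}\textsc{(Ambiguity seeking).}
In Example \ref{EX:urn}, replace the smaller of the two expectations by the larger. Then $(A_1)$ and $(A_3)$ hold. Bets on red and on black are both strictly preferred to bets on heads and on tails, so the preference is not probabilistically sophisticated.

Nevertheless $(E)$ holds, even if we allow zero payoffs. Let $v(C)$ be the larger of the two probabilities of $C$. Utility is convex and homogeneous, so an optimal portfolio holds only securities that maximize $v(C)/p(C)$. Hence every switch satisfies $p(A)/p(B)\leq v(A)/v(B)\leq q(A)/q(B)$, and has size at most one.
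\end{example}

\appendix
\numberwithin{equation}{section}

\section{Proofs}

All beliefs are atomless. We repeatedly use the following consequence of Lyapunov's convexity theorem. Given finitely many beliefs, an event $E$ and $\alpha\in[0,1]$, some $E'\subseteq E$ carries the fraction $\alpha$ of the probability of $E$ under each of them. We also use that, by $(A_3)$, a strict preference persists far enough along sequences that converge as in that axiom.

A belief $P$ \textit{supports} an act $x$ if $y\succ x$ implies $\int y\,dP>\int x\,dP$. In that case $(P,x)$ is an observation in every market in which $x$ is measurable, with $P$ restricted to the cells. The first lemma thus allows us to carry any observation to any finer market.

\begin{lemma}\label{L:support}
Every act is supported by some belief. If $(p,x)$ is an observation in $\Pi$, then $x$ is supported by a belief whose restriction to $\Pi$ is proportional to $p$.
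\end{lemma}

\begin{proof}
Let $V$ be the space of real simple functions with the essential supremum norm. The set $K=\{y:y\succ x\}$ of acts is nonempty, convex and open in $V$, by $(A_1)$--$(A_3)$. For the first claim let $M=\{x\}$. For the second, let $M$ be the set of $\Pi$-measurable $v\in V$ with $p\cdot v=p\cdot x$. In both cases $M$ is an affine subspace disjoint from $K$. By the geometric Hahn--Banach theorem, some linear functional $\ell$ is constant on $M$ and exceeds $\ell(x)$ on $K$.

Put $P(E)=\ell(1_E)$. This set function is finitely additive and vanishes on null events. If $E$ is non-null, then $x+1_E\in K$, so $P(E)>0$. Normalize $P(\Omega)=1$. Let $E_n\downarrow\emptyset$, let $b=\min x$, and let $\varepsilon>0$. For large $n$ we have $x+\varepsilon-\frac b2 1_{E_n}\in K$, which gives $P(E_n)<2\varepsilon/b$. Hence $P$ is countably additive, and it is a belief supporting $x$. In the second case, $\ell$ vanishes on the $\Pi$-measurable functions of zero cost, so $P$ is proportional to $p$ on $\Pi$.
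\end{proof}

\begin{lemma}\label{L:size}
There is an Ellsberg switch within $S$ if and only if there is a switch within $S$ of size greater than one.
\end{lemma}

\begin{proof}
An Ellsberg switch has size greater than one. Conversely, take a switch of size greater than one, and extend its prices to supporting beliefs $P$ and $Q$. Choose $\alpha,\beta\in(0,1)$ with $Q(A)/Q(B)<\beta/\alpha<P(A)/P(B)$. Let $A'\subseteq A$ carry the fraction $\alpha$ of $A$, and let $B'\subseteq B$ carry the fraction $\beta$ of $B$, under both beliefs. Then $P(A')>P(B')$ and $Q(A')<Q(B')$. This is an Ellsberg switch in the market refined by $A'$ and $B'$.
\end{proof}

\begin{lemma}\label{L:belief}
If every switch within $S$ has size at most $\kappa$, then demand is $\kappa$-efficient under some belief.
\end{lemma}

\begin{proof}
Fix $s\in S$. A \textit{constraint} is a tuple $(x,P,A,B)$ in which $P$ supports $x$, the events $A,B\subseteq s$ are non-null, and $x$ is constant on each with $x(A)>x(B)$. We construct a probability $\lambda$ on $s$, with the same null subsets as $\nu$, such that every constraint satisfies
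\begin{equation}\label{EQ:constraint}
P(A)\,\lambda(B)\leq\kappa\,P(B)\,\lambda(A).
\end{equation}
By Lemma \ref{L:support}, the average of these probabilities over $s\in S$ is then the required belief.

\medskip\noindent\textsc{Step 1: Cycles.} Let $E_1,\dots,E_c$ be disjoint, put $E_{c+1}=E_1$, and let $(x_i,P_i,E_i,E_{i+1})$ be a constraint for each $i$. We claim that
\[
\theta:=\prod_{i=1}^c\frac{P_i(E_i)}{\kappa\,P_i(E_{i+1})}\leq1.
\]
Split $E_1$ into events $F'$ and $F$ that are halves of it under each of $P_1,\dots,P_c$. Since $1+1_F\succ1$, there is $\eta\in(0,1)$ with $1-\eta+1_F\succ1+\eta$.

Now take any $n\geq1$. Split each $E_i$ into pieces $E_{i,1},\dots,E_{i,2n}$ that are equally likely under each of $P_1,\dots,P_c$. For $i=1$, let the first $n$ pieces form $F'$ and the last $n$ form $F$. Let $z$ be an act with values in $[1,1+\eta]$ that is constant on each piece and strictly increasing along the list
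\[
E_{1,1},E_{2,1},\dots,E_{c,1},\ E_{1,2},E_{2,2},\dots,E_{c,2},\ \dots,\ E_{1,2n},\dots,E_{c,2n}.
\]
Let $Q$ support $z$. If $A\subseteq E_i$ and $B\subseteq E_{i+1}$ are consecutive in the list, then $x_i(A)>x_i(B)$ and $z(A)<z(B)$. So $(P_i,x_i)$ and $(Q,z)$ form a switch in any market that has $A$ and $B$ as cells and makes both acts measurable. Therefore
\[
\frac{P_i(E_i)}{P_i(E_{i+1})}=\frac{P_i(A)}{P_i(B)}\leq\kappa\,\frac{Q(A)}{Q(B)}.
\]
Multiplying $c$ consecutive inequalities gives $Q(E_{1,j+1})\leq Q(E_{1,j})/\theta$ for $j<2n$. Hence $Q(F)\leq\theta^{-n}Q(F')\leq\theta^{-n}$. On the other hand, $1-\eta+1_F\succ z$ implies $1-\eta+Q(F)>\int z\,dQ\geq1$, so $Q(F)>\eta$. Since $\eta$ does not depend on $n$, we obtain $\theta\leq1$.

\medskip\noindent\textsc{Step 2: Finitely many constraints.} Given finitely many constraints, partition $s$ into non-null events $E_1,\dots,E_k$ so that each of their events is a union of $E_i$'s, up to a null event. For each of the constraints $(x,P,A,B)$, and all $E_i\subseteq A$ and $E_j\subseteq B$, draw an arc from $i$ to $j$ with weight $P(E_i)/(\kappa P(E_j))$. By Step 1, the product of the weights along any simple cycle is at most one.

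Let $h_i$ be the largest product along a walk starting at $i$, where the empty walk has product one. The maximum exists because deleting a cycle never lowers the product. For each arc, $h_i$ is at least its weight times $h_j$, that is, $P(E_i)h_j\leq\kappa P(E_j)h_i$. Summing over $E_i\subseteq A$ and $E_j\subseteq B$ shows that the probability proportional to $\sum_ih_i\,\nu(\cdot|E_i)$ satisfies (\ref{EQ:constraint}) for all the given constraints.

\medskip\noindent\textsc{Step 3: All constraints.} The finitely additive probabilities on $s$ that vanish on null events form a compact set in the topology of eventwise convergence. Each inequality (\ref{EQ:constraint}) defines a closed subset. By Step 2, some such $\lambda$ satisfies all of them.

Let $F\subseteq s$ and $s\setminus F$ both be non-null, and let $P$ support $x=1+1_F$. The constraint $(x,P,F,s\setminus F)$ rules out $\lambda(F)=0$. So $\lambda$ is positive on all non-null subsets of $s$. Next, fix one such $F$. For non-null $B\subseteq s\setminus F$, the constraint $(x,P,F,B)$ gives $\lambda(B)\leq\kappa P(B)/P(F)$. Exchanging $F$ and $s\setminus F$ gives a similar bound on the subsets of $F$. Thus $\lambda$ is dominated by a finite measure, so it is countably additive.
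\end{proof}

In what follows, $\rho(C)=p(C)/\mu(C)$ denotes the price of a cell per unit of probability, and $\int_a^c=-\int_c^a$ when $c<a$.

\begin{lemma}\label{L:chain}
Fix a belief $\mu$, a number $\kappa\geq1$, and acts $x$ and $y$. Suppose that, for every observation $(p,z)$ in a market that refines $S$ and every $s\in S$, there is a nonincreasing $g:(0,\infty)\to(0,\infty)$ such that every cell $C\subseteq s$ satisfies
\begin{equation}\label{EQ:sandwich}
\rho(C)\geq g(t)\ \text{ for all }t>z(C),\qquad \rho(C)\leq\kappa\, g(t)\ \text{ for all }t<z(C),
\end{equation}
and such that
\begin{equation}\label{EQ:flux}
\int_s\Bigl(\int_{x(\omega)}^{y(\omega)}g(t)\,dt\Bigr)d\mu(\omega)\geq0.
\end{equation}
Then $w:=x+(y-x)^+-(x-y)^+/\kappa$ satisfies $w\succeq x$.
\end{lemma}

\begin{proof}
Let the values of $x$ and $y$ lie in $[b,b+\Delta]$, with $b,\Delta>0$. Fix $\delta\in(0,1)$ and integers $m\geq3\Delta/(\delta b)$ and $n\geq m/\delta$. Let $D$ range over the non-null cells of the partition generated by $S$, $x$ and $y$. Partition $\Omega$ into a reserve $R$ and batches $T_1,\dots,T_n$ such that, for all $D$ and $j$,
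\[
\mu(R\cap D)=\delta\,\mu(D),\qquad \mu(T_j\cap D)=\frac{1-\delta}{n}\,\mu(D).
\]
We work in the market whose cells are the events $R\cap s$ and $T_j\cap D$. For $k=m,\dots,n+1$, define
\[
z^k=\begin{cases}
\dfrac b3\Bigl(1+\dfrac{k-m}{n}\Bigr)&\text{on }R,\\[2ex]
x+\dfrac{\min\{m,(k-j)^+\}}{m}\,(w-x)&\text{on }T_j.
\end{cases}
\]

Fix $k\in\{m,\dots,n\}$. We show that $z^{k+1}\succeq z^k$. By Lemma \ref{L:support}, there are prices $p$ such that $(p,z^{k+1})$ is an observation. From $z^k$ to $z^{k+1}$, the payoff rises by $b/(3n)$ on $R$. It changes by $(w-x)/m$ on the batches $T_{k+1-r}$ for $r=1,\dots,m$, where $z^{k+1}=x+\frac rm(w-x)$. It does not change elsewhere. Write $\rho_s=\rho(R\cap s)$ and $\rho_r(D)=\rho(T_{k+1-r}\cap D)$. Then
\begin{equation}\label{EQ:cost}
n\,p\cdot(z^{k+1}-z^k)=\sum_{s\in S}\Bigl[\frac{\delta b}{3}\,\rho_s\,\mu(s)+(1-\delta)\sum_{D\subseteq s}\mu(D)\,I(D)\Bigr],
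\end{equation}
where
\[
I(D)=\frac{w(D)-x(D)}{m}\sum_{r=1}^m\rho_r(D).
\]

Fix $s$, and let $g$ be the function given by the hypothesis for $(p,z^{k+1})$ and $s$. Since $z^{k+1}\leq2b/3$ on $R$, (\ref{EQ:sandwich}) gives $g(t)\leq\rho_s$ for $t>2b/3$. Since $\Delta/m<b/3$, all the integrals below are over such $t$. Take $D\subseteq s$, and put $a=x(D)$, $c=y(D)$ and $e=|c-a|/m\leq\Delta/m$. We claim that
\begin{equation}\label{EQ:I}
I(D)\geq\int_a^cg(t)\,dt-\rho_s\frac{\Delta}{m}.
\end{equation}
This is clear if $a=c$. If $a<c$, the payoff on $T_{k+1-r}\cap D$ is $a+re$. By the first part of (\ref{EQ:sandwich}),
\[
I(D)=\sum_{r=1}^m\rho_r(D)\,e\ \geq\ \sum_{r=1}^m\int_{a+re}^{a+(r+1)e}g\ =\ \int_{a+e}^{c+e}g\ \geq\ \int_a^cg-\rho_se.
\]
If $a>c$, that payoff is $a-re/\kappa\geq a-re$. By the second part of (\ref{EQ:sandwich}),
\[
-I(D)=\sum_{r=1}^m\rho_r(D)\,\frac e\kappa\ \leq\ \sum_{r=1}^m\int_{a-(r+1)e}^{a-re}g\ =\ \int_{c-e}^{a-e}g\ \leq\ \int_c^ag+\rho_se.
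\]
This proves (\ref{EQ:I}). By (\ref{EQ:flux}) and (\ref{EQ:I}), each bracket in (\ref{EQ:cost}) is at least $\rho_s\mu(s)(\delta b/3-\Delta/m)\geq0$. So $z^k$ is affordable when $z^{k+1}$ is chosen, and $z^{k+1}\succeq z^k$.

By transitivity, $z^{n+1}\succeq z^m$. The act $z^m$ differs from $x$ only on $R$ and on fewer than $m$ batches, and the same holds for $z^{n+1}$ and $w$. Each exceptional event has $\mu$-probability at most $2\delta$, and all values lie in $[b/3,b+\Delta]$. Since $\mu$ and $\nu$ have the same null events, convergence in measure is the same under both. Letting $\delta\to0$, we obtain $w\succeq x$ from $(A_3)$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:robust}}}]
(i) Suppose that demand is $\kappa$-efficient under $\mu$, and let $x$ and $y$ have the same conditional distributions. Take an observation $(p,z)$ in a market that refines $S$, and take $s\in S$. Let $g(t)$ be the minimum of $\rho(C)$ over the cells $C\subseteq s$ with $z(C)<t$. If there is no such cell, let $g(t)$ be the maximum of $\rho(C)$ over all cells $C\subseteq s$. Then $g$ is positive and nonincreasing. The first part of (\ref{EQ:sandwich}) holds by definition, and the second follows from $\kappa$-efficiency. If $G$ is an indefinite integral of $g$, the left-hand side of (\ref{EQ:flux}) is $\int_s(G(y)-G(x))\,d\mu=0$. Lemma \ref{L:chain} now gives (\ref{EQ:soph}).

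Conversely, suppose that the preference is $\kappa$-sophisticated under $\mu$. Take an observation $(p,x)$ and cells $A,B\subseteq s$ with $d:=x(A)-x(B)>0$. Extend $p$ to a supporting belief $P$. By Lyapunov's theorem, there are $A'\subseteq A$ and $B'\subseteq B$ with $\mu(A')=\mu(B')>0$, on which the ratio $P/\mu$ is the same as on $A$ and $B$ respectively. Let $y$ be obtained from $x$ by exchanging its values on $A'$ and $B'$. Then (\ref{EQ:soph}) reads
\[
w:=x+d\,1_{B'}-\frac d\kappa\,1_{A'}\succeq x.
\]
Since $w+\varepsilon\succ x$ for all $\varepsilon>0$, we get $\int w\,dP\geq\int x\,dP$, that is, $P(A')\leq\kappa P(B')$. Dividing by $\mu(A')=\mu(B')$ gives $\rho(A)\leq\kappa\rho(B)$.

(ii) This follows from Lemma \ref{L:belief} and part (i).

(iii) For a switch within $S$, $\kappa$-efficiency gives $p(A)/p(B)\leq\kappa\,\mu(A)/\mu(B)$ and $q(B)/q(A)\leq\kappa\,\mu(B)/\mu(A)$. Multiply the two inequalities.
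\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:main} and Corollary \ref{C:proxy}}}]
We argue for general $S$; Theorem \ref{T:main} is the case $S=\{\Omega\}$. By Lemma \ref{L:size} and Theorem \ref{T:robust} with $\kappa=1$, there is no Ellsberg switch within $S$ if and only if demand is $1$-efficient under some $\mu$. Moreover, $1$-efficiency under $\mu$ is equivalent to indifference between all acts with the same conditional distributions under $\mu$.

This indifference is implied by conditional probabilistic sophistication. Conversely, assume it, and let $y$ dominate $x$ under every $\mu(\cdot|s)$. On each $s$, evaluate the two conditional quantile functions at a common random variable that is uniform under $\mu(\cdot|s)$. This gives acts $x'\sim x$ and $y'\sim y$ with $y'\geq x'$, and with $y'\neq x'$ if some conditional distributions differ. Then $(A_1)$ yields the required preference.

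For uniqueness, let $\mu$ and $\mu'$ be two such beliefs, and let $A,B\subseteq s$. Both $\mu(A)\geq\mu(B)$ and $\mu'(A)\geq\mu'(B)$ are equivalent to $1+1_A\succeq1+1_B$. So a partition of $s$ into $n$ events that are equally likely under $\mu$ is also one under $\mu'$. Comparing $A$ with unions of these events shows that $\mu(A|s)\geq k/n$ if and only if $\mu'(A|s)\geq k/n$. Hence $\mu(\cdot|s)=\mu'(\cdot|s)$. As $1$-efficiency is a property of demand, these conditional beliefs are determined by demand.

Finally, as in Tsakas (2022), equation (\ref{EQ:total}) is the law of total probability, and linear independence leaves it at most one solution.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{P:sharp}}}]
Fix $L>1$ and an integer $c\geq2$. Let $\Omega=\{0,\dots,c-1\}\times[0,1]$ with the uniform probability $\nu$, and let $H_i=\{i\}\times[0,1]$, with indices taken modulo $c$. Let $P_k$ be the belief whose density on $H_i$ is proportional to $L^{((i-k)\bmod c)/c}$. The utility $U(x)=\min_k\int x\,dP_k$ satisfies $(A_1)$--$(A_3)$.

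Every supporting belief $P$ is a mixture of the $P_k$. Otherwise, separation gives a simple function $v$ with $\int v\,dP=0<\min_k\int v\,dP_k$. Adding a small multiple of $v$ to the supported act would then raise its utility at no cost. Next, the density $dP_k/dP_l$ is either constant or takes two values with ratio $L$. Hence $P_k(A)P_l(B)\leq L\,P_k(B)P_l(A)$ for all events, and this inequality extends to mixtures by bilinearity. So every switch has size at most $L$.

Let $J$ be the event that the second coordinate is below $1/2$. Every $P_k$ supports both $1+1_J$ and $1+1_{J^c}$, since these acts have expectation $3/2$ under all the $P_k$. If demand is $\kappa'$-efficient under $\mu$, then the prices $P_{i+1}$ and these two acts give
\[
L^{1-1/c}\leq\kappa'\,\frac{\mu(H_i\cap J)}{\mu(H_{i+1}\cap J^c)}\qquad\text{and}\qquad L^{1-1/c}\leq\kappa'\,\frac{\mu(H_i\cap J^c)}{\mu(H_{i+1}\cap J)}.
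\]
Multiplying all $2c$ inequalities yields $\kappa'\geq L^{1-1/c}$. Taking $L=\kappa$ and $c$ large proves the claim about (ii).

For (iii), take $c=2$ and $L=\kappa^2$. The density of any supporting belief varies by a factor of at most $\kappa$, so demand is $\kappa$-efficient under $\nu$. The observations $(P_1,1+1_J)$ and $(P_0,1+1_{J^c})$ form a switch of size $\kappa^2$ on the cells $H_0\cap J$ and $H_1\cap J^c$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:SEU}}}]
Suppose that the representation exists. Then $(E)$ holds by Theorem \ref{T:main}. For observations $(p,x)$ and $(q,y)$, the first-order conditions give $\alpha,\beta>0$ such that $\alpha p(C)/\mu(C)$ and $\beta q(C)/\mu(C)$ are supergradients of $u$ at $x(C)$ and $y(C)$. Under the hypothesis of $(D)$, concavity gives $\alpha p(A)\leq\beta q(A)$ and $\beta q(B)\leq\alpha p(B)$. This implies $(D)$.

Conversely, assume $(E)$ and $(D)$, and let $\mu$ be the belief of Theorem \ref{T:main}. For each $n\geq1$, take an act $y_n$ that assumes each value in $G_n=\{k2^{-n}:k=1,\dots,n2^n\}$ on a non-null event, and no other value. Let $Q_n$ support it. Define $\gamma_n(\sigma)$, for $\sigma\in G_n$, to be proportional to $Q_n(y_n=\sigma)/\mu(y_n=\sigma)$, with $\gamma_n(1)=1$. By cost efficiency, $\gamma_n$ is nonincreasing.

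We claim that, for every observation $(p,z)$, distinct cells $A,B$ and distinct $\sigma,\tau\in G_n$,
\begin{equation}\label{EQ:ladder}
\sigma<z(A)\text{ and }\tau>z(B)\quad\Longrightarrow\quad\frac{\rho(A)}{\rho(B)}\leq\frac{\gamma_n(\sigma)}{\gamma_n(\tau)}.
\end{equation}
Extend $p$ to a supporting belief $P$, and let $\varepsilon>0$ be small. Choose $A'\subseteq A$ and $B'\subseteq B$ of $\mu$-probability $\varepsilon$, preserving the ratio $P/\mu$. Choose $A''\subseteq\{y_n=\sigma\}$ and $B''\subseteq\{y_n=\tau\}$ of $\mu$-probability $\varepsilon$, preserving the ratio $Q_n/\mu$. Then $(Q_n,y_n)$ is an observation in the market formed by the level sets of $y_n$, with $A''$ and $B''$ split off.

Take a second market whose cells have the same $\mu$-probabilities, with $A'$ and $B'$ in the roles of $A''$ and $B''$. Copying acts from the first market to the second preserves distributions, and hence preferences. So the copy $y'$ of $y_n$ is chosen at the copied prices. By Lemma \ref{L:support}, $y'$ is supported by a belief $Q'$ with $Q'(A')=Q_n(A'')$ and $Q'(B')=Q_n(B'')$. Apply $(D)$ to $(P,z)$ and $(Q',y')$ in a common market that has $A'$ and $B'$ as cells. This gives (\ref{EQ:ladder}).

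Fix a dyadic $\sigma\neq1$. Applying (\ref{EQ:ladder}) to the pair $(\sigma,1)$, with one fixed observation that has $z(A)>\sigma$ and $z(B)<1$, bounds $\gamma_n(\sigma)$ away from zero. Applying it to $(1,\sigma)$, with one that has $z(A)>1$ and $z(B)<\sigma$, bounds $\gamma_n(\sigma)$ from above. So a subsequence of $(\gamma_n)$ converges at all positive dyadic numbers to a positive, finite and nonincreasing function. Extend it to a nonincreasing $\gamma:(0,\infty)\to(0,\infty)$.

For every observation $(p,z)$, all cells $A,B$ and all positive reals $\sigma<z(A)$ and $\tau>z(B)$, we now have
\[
\frac{\rho(A)}{\gamma(\sigma)}\leq\frac{\rho(B)}{\gamma(\tau)}.
\]
For $A=B$ this is the monotonicity of $\gamma$. For $A\neq B$, take the limit in (\ref{EQ:ladder}) at distinct dyadic points of $(\sigma,z(A))$ and $(z(B),\tau)$, and use monotonicity. Hence some $\alpha>0$ lies between all the left-hand sides and all the right-hand sides. The function $g=\alpha\gamma$ then satisfies (\ref{EQ:sandwich}) with $\kappa=1$ and $S=\{\Omega\}$.

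Let $u(t)=\int_1^t\gamma$, which is concave and strictly increasing. If $\int u(y)\,d\mu\geq\int u(x)\,d\mu$, then (\ref{EQ:flux}) holds, and Lemma \ref{L:chain} gives $y\succeq x$. If the inequality is strict, it also holds for $y-\varepsilon$ with $\varepsilon>0$ small, so $y\succ y-\varepsilon\succeq x$. Thus $\int u(\cdot)\,d\mu$ represents $\succeq$.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Afriat, S. (1967). The construction of utility functions from expenditure data. \textit{International Economic Review} 8, 67--77.
\item Bernard, C., Chen, J.S. and Vanduffel, S. (2015). Rationalizing investors' choices. \textit{Journal of Mathematical Economics} 59, 10--23.
\item Caradonna, P. and Chambers, C. (2024). Revealed invariant preference. arXiv:2408.04573.
\item Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M. and Montrucchio, L. (2012). Probabilistic sophistication, second order stochastic dominance and uncertainty aversion. \textit{Journal of Mathematical Economics} 48, 271--283.
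\item Chew, S.H. and Sagi, J. (2006). Event exchangeability: probabilistic sophistication without continuity or monotonicity. \textit{Econometrica} 74, 771--786.
\item Dana, R.-A. (2005). A representation result for concave Schur concave functions. \textit{Mathematical Finance} 15, 613--634.
\item Dembo, A., Kariv, S., Polisson, M. and Quah, J. (2026). Ever since Ellsberg. arXiv:2607.09355.
\item Dybvig, P. (1988). Distributional analysis of portfolio choice. \textit{Journal of Business} 61, 369--393.
\item Echenique, F. (2020). New developments in revealed preference theory: decisions under risk, uncertainty, and intertemporal choice. \textit{Annual Review of Economics} 12, 299--316.
\item Echenique, F., Imai, T. and Saito, K. (2023). Approximate expected utility rationalization. \textit{Journal of the European Economic Association} 21, 1821--1864.
\item Echenique, F. and Saito, K. (2015). Savage in the market. \textit{Econometrica} 83, 1467--1495.
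\item Egozcue, M. (2026). Revealed preference and probabilistic sophistication on general state spaces: a cumulative dominance approach. arXiv:2612.26473.
\item Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. \textit{Quarterly Journal of Economics} 75, 643--669.
\item Epstein, L. (2000). Are probabilities used in markets? \textit{Journal of Economic Theory} 91, 86--90.
\item Liebrich, F.-B. and Wang, R. (2025). Eliciting reference measures of law-invariant functionals. arXiv:2507.13763.
\item Machina, M. (2004). Almost-objective uncertainty. \textit{Economic Theory} 24, 1--54.
\item Machina, M. and Schmeidler, D. (1992). A more robust definition of subjective probability. \textit{Econometrica} 60, 745--780.
\item M\"uller, A., Scarsini, M., Tsetlin, I. and Winkler, R. (2017). Between first- and second-order stochastic dominance. \textit{Management Science} 63, 2933--2947.
\item Nishimura, H., Ok, E. and Quah, J. (2017). A comprehensive approach to revealed preference theory. \textit{American Economic Review} 107, 1239--1263.
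\item Peleg, B. and Yaari, M. (1975). A price characterization of efficient random variables. \textit{Econometrica} 43, 283--292.
\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \textit{Journal of Mathematical Economics} 16, 191--200.
\item Sarin, R. and Wakker, P. (2000). Cumulative dominance and probabilistic sophistication. \textit{Mathematical Social Sciences} 40, 191--196.
\item Tsakas, E. (2022). Belief identification with state-dependent utilities. Working paper, Maastricht University.
\end{list}
\end{small}

\end{document}
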